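\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\match}{match}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\df}{def}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{Unavoidable twins in ordered matchings and permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Twins} in an ordered matching are two disjoint, order-isomorphic sub-matchings. Dudek, Grytczuk, and Ruci\'nski showed that the largest size of twins guaranteed in an ordered matching with $n$ edges has order between $n^{3/5}$ and $n^{2/3}$, and conjectured that the latter is correct. For permutations the same conjecture is due to Gawron.

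We improve both bounds, for matchings and for permutations: the guaranteed size is $\Omega(n^{5/8})$ and $O\big(n^{2/3}/(\log\log n)^{1/3}\big)$. In particular, both conjectures are false. We also obtain a better lower bound for multiple twins.
\end{abstract}

\section{Introduction}

\subsection{Background}

An \emph{ordered matching of size $n$} is a partition of a linearly ordered set into $n$ pairs, called edges. Two ordered matchings are \emph{order-isomorphic} if the increasing bijection between their vertex sets maps edges to edges. For $r\ge2$, \emph{$r$-twins of size $\ell$} are $r$ disjoint, order-isomorphic sub-matchings with $\ell$ edges each. In a permutation, $r$-twins of size $\ell$ are $r$ disjoint subsequences of length $\ell$ with the same relative order. For $r=2$ we simply say \emph{twins}. Let $t_r^{\match}(n)$ and $t_r^{\perm}(n)$ be the largest sizes of $r$-twins present in every ordered matching of size $n$ and in every permutation of $[n]$, respectively. Both functions are non-decreasing in $n$.

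Dudek, Grytczuk, and Ruci\'nski \cite{DGR} studied two kinds of unavoidable sub-structures of ordered matchings. Their Erd\H os--Szekeres type theorem is best possible, and its hypergraph version has since been settled up to a constant factor by Sauermann and Zakharov \cite{SZ}, matching a construction of Anastos, Jin, Kwan, and Sudakov \cite{AJKS}. For twins they proved
\[
t_2^{\match}(n)=\Omega(n^{3/5})\qquad\text{and}\qquad t_2^{\match}(n)=O(n^{2/3}),
\]
by transferring bounds for permutations due to Bukh and Rudenko \cite{BR} and Gawron \cite{Gawron}, respectively. To our knowledge, neither order of magnitude has been improved since.

Gawron conjectured that $t_2^{\perm}(n)=\Theta(n^{2/3})$. More generally, Conjecture~23 of \cite{DGR} states that $t_r^{\match}(n)=\Theta(n^{r/(2r-1)})$ for every $r\ge2$. The evidence is that this is the size of the largest $r$-twins in almost all permutations \cite{BR,DGRv,DGRm} and in almost all matchings \cite{DGR}.

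\subsection{Results and organization}

We show that, for some constants $c_1,c_2>0$ and all large $n$,
\[
c_1n^{5/8}\le t_2^{\match}(n)\le t_2^{\perm}(n)\le c_2\frac{n^{2/3}}{(\log\log n)^{1/3}}.
\]
The lower bound is proved in Section~\ref{sec:lower}, together with a bound for $r$-twins. The upper bound is proved in Section~\ref{sec:upper}. It refutes Gawron's conjecture and the case $r=2$ of the conjecture from \cite{DGR}: random permutations and random matchings are not extremal, even up to a constant factor. We do not determine the correct exponent. This question is discussed in Section~\ref{sec:final}, where we also note that one of our tools refutes a conjecture of Bukh and Zhou \cite{BZ}.

\subsection{Permutations and links}\label{sec:links}

The following result allows us to work with permutations only.

\begin{lemma}[{\cite[Section 3.1 and Lemma 18]{DGR}}]\label{transfer}
Let $r\ge2$ and $b=\binom{2r-1}{r}$. Then $t_r^{\match}(n)\le t_r^{\perm}(n)$. If $\frac b{2b-1}\le\alpha\le\frac r{2r-1}$, $\beta>0$, and $t_r^{\perm}(n)\ge\beta n^\alpha$ for all $n\ge r$, then $t_r^{\match}(n)\ge\beta(n/4)^\alpha$ for all $n\ge r$.
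\end{lemma}

We identify a permutation $\pi$ of $[n]$ with the set of \emph{points} $(i,\pi(i))$, and write $x(v),y(v)$ for the coordinates of a point $v$. A \emph{link} is an ordered pair of distinct points, its \emph{tail} and its \emph{head}. Links $(v_1,v_1')$ and $(v_2,v_2')$ \emph{agree in $x$} if
\[
\big(x(v_1)-x(v_2)\big)\big(x(v_1')-x(v_2')\big)>0.
\]
Agreement in $y$, or in any other linear order, is defined in the same way. Twins of size $\ell$ are thus $\ell$ disjoint links which pairwise agree in $x$ and in $y$.

Disjointness costs at most a factor of two. Indeed, pairwise agreeing links define an increasing injection with no fixed point, so they form vertex-disjoint directed paths, and we may keep every other link of each path.

Logarithms and entropies are taken to base $2$, and \emph{a.a.s.} means with probability tending to $1$ as $n\to\infty$.

\section{Unavoidable twins}\label{sec:lower}

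Here is our first main result.

\begin{theorem}\label{lower}
Both $t_2^{\perm}(n)$ and $t_2^{\match}(n)$ are $\Omega(n^{5/8})$.
\end{theorem}

If $c$ divides $n$, we cut $[n]^2$ into $n/c$ vertical \emph{$c$-columns} of width $c$, and likewise into horizontal \emph{$c$-rows}. A \emph{$c\times h$ box} is the intersection of a $c$-column and an $h$-row. When many boxes of a suitable shape are crowded, the method of Bukh and Rudenko applies. The new part of the proof, in Subsection~\ref{sec:sparse}, takes advantage of the absence of crowded boxes.

\subsection{In crowded permutations}

The next lemma is due to Beame and Huynh-Ngoc \cite{BH} when $\mathcal H$ is a triangle, and to Bukh and Zhou \cite{BZ} when $\mathcal H$ is the complete $r$-uniform hypergraph on $2r-1$ vertices. The same proof works in general.

\begin{lemma}\label{orders}
Let $\mathcal H$ be a hypergraph on $[d]$ with $R$ edges which is not $2$-colorable, and let $<_1,\dots,<_d$ be linear orders on a set of size $K$. For some edge $E$ of $\mathcal H$, the orders $<_i$, $i\in E$, coincide on a subset of size at least $K^{1/R}$.
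\end{lemma}

\begin{proof}
Let $f_E(a)$ be the largest length of a sequence which ends at $a$ and increases in all orders $<_i$, $i\in E$. Given $a\ne a'$, color $i\in[d]$ according to whether $a<_ia'$. For a monochromatic edge $E$ we have $f_E(a)\ne f_E(a')$. So $a\mapsto(f_E(a))_E$ is injective, and some value is at least $K^{1/R}$.
\end{proof}

The following is a local form of the greedy argument from \cite{BR,DGRm}.

\begin{lemma}\label{crowded}
Let $\mathcal H$ be as in Lemma~\ref{orders} and $r$-uniform, $r\ge2$. Let $c=J^{R-1}$ and $h=J^R$ for a positive integer $J$, and let $h$ divide $n$. If at least $n/4$ points of a permutation of $[n]$ lie in $c\times h$ boxes containing at least $d$ points, then it has $r$-twins of size at least $n/(272d^2c)$.
\end{lemma}

\begin{proof}
In each such box, cut the points into consecutive $d$-tuples from left to right, discarding fewer than $d$ points. This gives at least $n/(8d)$ tuples.

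As long as at least $n/(16d)$ tuples remain, take an $h$-row containing at least $h/(16d)$ of them. Let $<_i$ order the tuples of this row by the $y$-coordinates of their $i$-th points. Lemma~\ref{orders} gives an edge $E$ and $j\ge J/(16d)$ tuples on which the orders indexed by $E$ coincide. From each of these tuples take the $r$ points indexed by $E$ and give them, from left to right, to the $r$ twins. Then delete all tuples in this row and in the $c$-columns of the $j$ chosen tuples. At most $h+jc\le17dcj$ tuples are deleted.

Altogether we choose at least $n/(16d\cdot17dc)$ tuples. Two tuples chosen in the same round span disjoint $x$-intervals, and their selected points are ordered consistently in $y$. Two tuples from different rounds lie in different rows and different columns. Hence we obtain $r$-twins.
\end{proof}

This already gives a bound for multiple twins.

\begin{theorem}\label{multiple}
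Let $r\ge3$, and let $R$ be the least number of edges in an $r$-uniform hypergraph which is not $2$-colorable. Both $t_r^{\perm}(n)$ and $t_r^{\match}(n)$ are $\Omega(n^{R/(2R-1)})$.
\end{theorem}

\begin{proof}
Let such a hypergraph have $d$ vertices. By monotonicity and Lemma~\ref{transfer}, it suffices to consider permutations of length $n=J^{2R-1}/(2d)$, where $2d$ divides $J$. There are $n^2/(ch)=n/(2d)$ boxes in Lemma~\ref{crowded}, so at most $n/2$ points lie in boxes with fewer than $d$ points. The lemma gives $r$-twins of size $\Omega(J^R)$.
\end{proof}

In \cite{DGR,DGRm} this bound appears with $\binom{2r-1}{r}=\Theta(4^r/\sqrt r)$ in place of $R$, whereas $R=O(r^22^r)$ by a theorem of Erd\H os \cite{Erdos}. For $r=3$, the Fano plane raises the exponent from $10/19$ to $7/13$.

\subsection{In sparse sets of points}\label{sec:sparse}

Throughout this subsection $z$ is a large multiple of $10^6$, and
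\[
m=z^2,\quad J=z^3,\quad c=z^6,\quad h=z^9,\quad n=z^{16},\quad \delta=10^{-11},\quad s=\delta m^2.
\]
Call a set of points \emph{sparse} if it has at most one point in each $c\times h$ box and in each $h\times c$ box. Suppose that a sparse set is partitioned into \emph{groups} of $m/8$ points, each group lying in one $h\times h$ box. We consider only links and triples contained in a group, and we list their points from left to right. A triple $(v_1,v_2,v_3)$ thus has three links $(v_i,v_j)$, $i<j$.

Write $(v_1,v_1')\le(v_2,v_2')$ if $x(v_1)\le x(v_2)$ and $x(v_1')\le x(v_2')$, and use $<$ if both inequalities are strict. Fix an $h$-column. A \emph{bundle} is a set of $s$ links of this column which lie in $s$ different $h$-rows. A \emph{ladder of length $j$} is a sequence of $j$ bundles such that $\lambda<\mu$ whenever the link $\lambda$ is in an earlier bundle than the link $\mu$.

Choose a maximal family of link-disjoint ladders of length $J$ in this column, and call their links \emph{covered}. Call a triple \emph{free} if none of its links is covered. We bound the number of free triples by a labeling similar to that in Lemma~\ref{orders}. (For words with repeated letters, a strengthening of Lemma~\ref{orders} in a related spirit appears in \cite{BZ}.)

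\begin{lemma}\label{free}
An $h$-column contains at most $25000\,sh$ free triples.
\end{lemma}

\begin{proof}
Number the $c$-columns inside our column $0,\dots,J-1$ from the left, and let $\nu(v)$ be the number of the one containing $v$. For a link $\lambda=(v,v')$, let $f(\lambda)$ be the largest length of a ladder consisting of uncovered links $\mu\le\lambda$. By maximality, $0\le f(\lambda)<J$. Put
\[
F(v,v')=f(v,v')+\nu(v)+\nu(v').
\]
Each of the three summands is monotone with respect to $\le$. Classify the free triples by the vector $(F(v_1,v_2),F(v_1,v_3),F(v_2,v_3))$. There are at most $(3J)^3=27h$ classes, so it suffices to show that each has at most $760s$ members.

We claim that distinct triples of one class lie in distinct $h$-rows. Let $(v_1,v_2,v_3)$ and $(\tilde v_1,\tilde v_2,\tilde v_3)$ be in the same class and the same $h$-row. Among the three numbers $x(\tilde v_i)-x(v_i)$, two are both non-negative or both non-positive. Let $i,j$ be their indices. The corresponding links are comparable under $\le$ and have the same value of $F$, so $\nu(v_i)=\nu(\tilde v_i)$ and $\nu(v_j)=\nu(\tilde v_j)$. By sparseness, $v_i=\tilde v_i$ and $v_j=\tilde v_j$. Now the links given by $i$ and the third index are comparable too, and so the third points also coincide. This proves the claim.

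Consider a class of $K\ge9$ triples. They are pairwise disjoint by the claim. Apply Lemma~\ref{orders} to a triangle and to the orders given by $x(v_1),x(v_2),x(v_3)$. It shows that among any nine of the triples there are three whose links $(v_i,v_j)$, for some fixed $i<j$, form a chain under $<$. So at least $\binom K3/\binom93$ sets of three triples give such a chain. Hence, for some $i<j$, at least
\[
\frac{\binom K3}{84\cdot3\binom K2}=\frac{K-2}{756}
\]
of these chains have the same smallest link $\lambda$ and the same largest link $\mu$. If this number were at least $s$, then $s$ middle links would form a bundle of uncovered links strictly between $\lambda$ and $\mu$. This would give $f(\mu)>f(\lambda)$, and so $F(\mu)>F(\lambda)$, a contradiction. Thus $K\le760s$.
\end{proof}

The proof did not use the rule by which the points of a group are listed. So, keeping the same links and triples and exchanging the roles of $x$ and $y$, we obtain bundles, ladders, and Lemma~\ref{free} for $h$-rows as well.

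\begin{proof}[Proof of Theorem \ref{lower}]
By monotonicity and Lemma~\ref{transfer}, it suffices to find twins of size $\Omega(n/c)=\Omega(z^{10})$ in a permutation $\pi$ of length $n=z^{16}$. We are done if Lemma~\ref{crowded}, with $\mathcal H$ a triangle, applies to $\pi$ or to $\pi^{-1}$. Otherwise there are at least $n/2$ points whose $c\times h$ box and $h\times c$ box both contain at most two points. Join two of them if they share such a box. This graph is a union of two matchings, so it is bipartite, and $\pi$ contains a sparse set of at least $n/4$ points.

There are $n/m$ boxes of size $h\times h$. In each of them split the sparse set into groups of $m/8$ points, discarding fewer than $m/8$ points. We get at least $n/m$ groups, and hence at least $nm/200$ links and at least $nm^2/10^4$ triples.

Choose a maximal family of link-disjoint ladders of length $J$ in every $h$-column and every $h$-row. Call a link \emph{good} if it is covered both in its column and in its row. By Lemma~\ref{free}, at most $50000\,sn$ triples are free in their column or in their row, which is at most a $1/200$ fraction of all triples. So, with probability at least $9/10$, a random $6$-subset of a random group contains no such triple. In that case it contains a good link. Otherwise we could color each of its links by a direction in which it is not covered, and every $2$-coloring of $K_6$ has a monochromatic triangle. It follows that at least a $\frac9{10}\cdot\frac1{15}>\frac1{20}$ fraction of the links are good. There are therefore at least $nm/4000$ good links.

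Each $h$-column and each $h$-row contains at most $hm/16$ links, so its family has at most $hm/(16Js)=m^2/(16\delta)$ ladders. Put $\theta=\delta/m^2$. Independently in every $h$-column and every $h$-row, pick at most one ladder of the family, each with probability $\theta$. A good link is \emph{selected} if both its ladders are picked, which happens with probability $\theta^2$. A selected link is \emph{kept} if neither of its two bundles contains another selected link.

Condition on a link $\lambda$ being selected. Any other link of its column bundle lies in a different $h$-row, and so is selected with conditional probability at most $\theta$. The same holds for its row bundle. Hence the expected number of kept links is at least
\[
\frac{nm}{4000}\,\theta^2(1-2s\theta)=\frac{\delta^2(1-2\delta^2)}{4000}\cdot\frac nc .
\]
Two kept links lie in different $h$-columns or in different bundles of one column ladder. In both cases they agree in $x$. By symmetry they agree in $y$. As noted in Subsection~\ref{sec:links}, at least half of the kept links form twins.
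\end{proof}

\section{Avoiding large twins}\label{sec:upper}

In this section we prove our second main result.

\begin{theorem}\label{upper}
Both $t_2^{\perm}(n)$ and $t_2^{\match}(n)$ are $O\big(n^{2/3}/(\log\log n)^{1/3}\big)$.
\end{theorem}

Our permutation will consist of columns of width $n^{1/3+o(1)}$. In each column the approximate heights of the points follow a prescribed word. These words, built in Subsection~\ref{sec:words}, limit the number of links between different columns. On a much finer scale, the points are stacked in short blocks of consecutive heights. The blocks, built in Subsection~\ref{sec:lists}, limit the number of links within columns.

We will repeatedly use one elementary estimate. Divide a finite set into $u$ parts, list the parts in a fixed order, and order each part uniformly and independently at random. The orders induced on disjoint subsets are independent. A given $m$-subset, with $m_i$ elements in the $i$-th part, receives a prescribed order with probability at most
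\begin{equation}\label{basic}
\frac1{m_1!\cdots m_u!}\le\frac{u^m}{m!}.
\end{equation}
So, for $m\ge3\sqrt{uZ}$, a given family of at most $Z$ ordered pairs of distinct elements contains $m$ disjoint, pairwise agreeing pairs with probability at most
\begin{equation}\label{lis}
\binom Zm\frac{u^m}{m!}\le\Big(\frac{e^2uZ}{m^2}\Big)^m\le\Big(\frac e3\Big)^{2m}.
\end{equation}
With $u=1$, the same expression bounds the probability that two independent uniform orders of a set of size at most $Z$ have a common subsequence of length $m$.

\subsection{Slow and fast words}\label{sec:words}

Let $M$ be a positive integer, and set
\[
\Delta=20M,\quad u=2^{\Delta+M},\quad K=Mu,\quad L_0=(4K+1)\Delta,\quad L=L_0+\Delta+M,\quad N=2^L.
\]
Binary strings of equal length are ordered lexicographically. For a \emph{type} $i\in[K]$ put $\sigma_i=\lceil i/u\rceil\in[M]$, and split $X\in\{0,1\}^L$ into seven consecutive \emph{fields}, some possibly empty:
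\[
\begin{array}{c|ccccccc}
\text{field}&B_0&D&B_1&U&B_2&V&B_3\\ \hline
\text{length}&4\Delta i&\Delta&4\Delta(K-i)&M-\sigma_i&\Delta-M+\sigma_i&\sigma_i&M-\sigma_i
\end{array}
\]
Define $W_i(X)=DU\overline V$, where $\overline V$ is $V$ with all bits flipped. Thus $W_i$ is a word of length $N$ in which each of the $u$ letters occurs $N/u$ times.

Words of different types change $D$ at very different speeds, a device used for deletion codes by Bukh, Guruswami, and H\aa stad \cite{BGH}. Here its purpose is to force any efficient comparison of two words to advance locally $2^\Delta$ times farther in one than in the other. At this ratio the upward sweep $U$ of the slower word meets the downward sweep $\overline V$ of the faster one, and the two fit badly.

To make this precise, call a set of pairs a \emph{chain} if it has no two elements $(a,a')$ and $(b,b')$ with $a<b$ and $a'>b'$. In the increasing listing of a chain, every element has a new first coordinate or a new second coordinate. So a chain in $A\times A'$ has at most $|A|+|A'|$ elements, and it splits into two parts, on each of which one coordinate determines the other. Taking prefixes of fixed lengths turns a chain of pairs of strings into a chain. Put
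\[
\psi(i,i')=\begin{cases}\log u&\text{if }i=i',\\ 11-|\sigma_i-\sigma_{i'}|/15&\text{if }i\ne i'.\end{cases}
\]

\begin{lemma}\label{entropy}
Let $(X,X')$ be a random pair of $L$-bit strings, and let $Y=W_i(X)$ and $Y'=W_{i'}(X')$. Suppose that the supports of $(X,X')$ and of $(Y,Y')$ are chains. Then, with $\rho=H(Y\mid Y')+H(Y'\mid Y)$,
\[
\Psi:=H(X)+H(X')-2L+\log u-\rho/2\le\psi(i,i').
\]
\end{lemma}

\begin{proof}
The case $i=i'$ is trivial, so let $i<i'$ and write $\sigma=\sigma_i\le\sigma'=\sigma_{i'}$. The fields of $X'$, taken with respect to type $i'$, are primed. For a field $F$, let $F^-$ be the prefix of its string which precedes $F$, and let $F^+$ be the prefix which ends with $F$.

\textbf{Reduction.} Let $T=(U^-,V'^-)$, and fix a value of $T$. This fixes $D$, $D'$, and $U'$. If two outcomes with this value satisfy $U_1<U_2$, then $X_1<X_2$ and $Y_1<Y_2$. The two chain conditions give $V_1'\le V_2'$ and $\overline{V_1'}\le\overline{V_2'}$, so $V_1'=V_2'$. Hence, for each value of $T$, either $U$ or $V'$ is constant.

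It follows that we can split the support into at most $2^5$ parts, on each of which
\begin{itemize}
\item $T$ determines $U$, or $T$ determines $V'$;
\item in each of the pairs $(D^+,D'^-)$, $(U^-,U'^+)$, $(V^-,X')$, $(U^-,V'^-)$, one member determines the other.
\end{itemize}
Conditioning on the part lowers each of $H(X)$ and $H(X')$ by at most $5$ and does not increase $\rho$. So it suffices to prove $\Psi\le1-(\sigma'-\sigma)/15$ under these extra assumptions. With $\eta=1-\Psi$, our goal is $\sigma'-\sigma\le15\eta$, and we may assume that $\eta\le M$.

For a field $F$ of length $|F|$, put $[F]=H(F\mid F^-)$ and $\df(F)=|F|-[F]\ge0$. By the chain rule, summing over all fourteen fields,
\begin{equation}\label{budget}
\sum_F\df(F)+\rho/2=\log u+\eta-1\le\Delta+2M-1.
\end{equation}

\textbf{Which prefixes determine which.} By \eqref{budget},
\[
H(D'^-)\ge4\Delta i'-\Delta-2M>4\Delta i+\Delta\ge H(D^+),
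\]
so $D'^-$ determines $D^+$. The support of $(D,D')$ is a chain, and therefore
\[
[D]+[D']\le H(D)+H(D'\mid D)=H(D,D')\le\Delta+1.
\]
Thus $\df(D)+\df(D')\ge\Delta-1$, and \eqref{budget} gives $\rho\le4M$. Consequently
\[
[D']\le H(D'\mid D)\le H(Y\mid D)+H(Y'\mid Y)\le5M.
\]
So $\df(D')\ge\Delta-5M$, and all other deficiencies add up to at most $7M$. Hence
\[
H(U'^+)\le L_0-14M<L_0-7M\le H(U^-)
\]
and
\[
H(X')\le L_0+6M<L_0+13M\le H(V^-).
\]
We conclude that $U^-$ determines $U'^+$ and that $V^-$ determines $X'$.

\textbf{Sharper estimates.} Both $U^-$ and $V'^-$ now determine $S=(D,D',U')$. We have
\begin{equation}\label{five}
\begin{gathered}
{[D]}\le H(D),\qquad [D']\le H(D'\mid D),\qquad [U']\le H(U'\mid D,D'),\\
{[U]}+[V']\le H(U,V'\mid S),\qquad [V]\le H(V\mid D,U,Y').
\end{gathered}
\end{equation}
Only the fourth inequality needs comment. One of $U^-,V'^-$ determines $T$, and so determines one of $U,V'$. If $U^-$ determines $U$, or $V'^-$ determines $V'$, then one summand vanishes and the inequality is clear. If $V'^-$ determines $U$, then $[U]\le H(U\mid S)$ and $[V']\le H(V'\mid S,U)$. The remaining case is symmetric.

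Let $\Sigma$ be the sum of the left-hand sides in \eqref{five}. The right-hand sides add up to $H(Y,Y')$, so $\Sigma\le H(Y,Y')\le\log u+1$. If $\beta$ is the total deficiency of the eight fields $B_j,B_j'$, then \eqref{budget} reads
\[
\beta+\rho/2+(\log u+1-\Sigma)=\eta,
\]
and all three terms are non-negative. In particular,
\[
H(Y),H(Y')\ge\Sigma-\rho\ge\log u+1-2\eta,
\]
so every $j$-bit prefix of $Y$ or $Y'$ has entropy at least $j+1-2\eta$. Using \eqref{five} again,
\begin{gather*}
{[D']}\le H(D,D')-H(D)\le2\eta,\qquad [V]\le\rho\le2\eta,\\
{[U]}+[V']+[V]\le H(Y,Y')-H(D',U')\le\sigma'+2\eta.
\end{gather*}
Since $\Sigma\ge\log u-\eta$ and $|D|+|U'|=\log u-\sigma'$, these bounds yield
\begin{equation}\label{two}
\df(D)+\df(U')\le5\eta\qquad\text{and}\qquad[U]+[V']\ge\sigma'-5\eta.
\end{equation}

\textbf{The sweeps meet.} The prefixes $U^-$ and $V'^-$ have lengths $L_0$ and $L_0+\Delta$. We know that $\beta\le\eta$ and $\Delta-2\eta\le\df(D')\le\Delta$. Together with \eqref{two}, this shows that both $H(U^-)$ and $H(V'^-)$ lie in $[L_0-6\eta,L_0+2\eta]$. One of the two prefixes determines the other, so $H(T\mid U^-)+H(T\mid V'^-)\le8\eta$, and
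\[
[U]+[V']\le8\eta+H(U\mid T)+H(V'\mid T).
\]
If $T$ determines $V'$, then it determines $Y'$, and $H(U\mid T)\le\rho\le2\eta$. If $T$ determines $U$, then $H(V'\mid T)\le H(Y'\mid D,U)\le\sigma+\rho\le\sigma+2\eta$. In both cases $[U]+[V']\le\sigma+10\eta$, and \eqref{two} gives $\sigma'-\sigma\le15\eta$.
\end{proof}

Next we arrange the types so that similar ones can rarely be compared.

\begin{lemma}\label{types}
If $M$ is large and $k\ge K^2$, then there are $i_1,\dots,i_k\in[K]$ such that every chain $\Gamma\subset[k]^2$ disjoint from the diagonal satisfies
\[
\sum_{(j,j')\in\Gamma}2^{\psi(i_j,i_{j'})/2}=O\big(k/\sqrt M\big),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Choose the types independently and uniformly. Consider one of the $2M$ conditions $i_j=i_{j'}$ and $\sigma_{i_j}-\sigma_{i_{j'}}=d$, where $|d|<M$. Given either of the two types, the condition holds with probability at most $\gamma$, where $\gamma=1/K$ for the first condition and $\gamma=1/M$ for the others. Let $m=\lceil6k\sqrt\gamma\rceil$, so that $M\le m\le k$.

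Suppose that $4m$ elements of some $\Gamma$ satisfy the condition. A random bipartition of $[k]$ shows that, for some $m$ of them, no first coordinate is also a second coordinate. There are at most $\binom{k+m}m^2$ chains of this kind. In the increasing listing of such a chain every element involves a new index, so all its elements satisfy the condition with probability at most $\gamma^m$. As $(2ek/m)^{2m}\gamma^m\le(e/3)^{2M}<1/(2M)$, we can choose the types so that this happens for none of the conditions. The sum is then at most
\[
O\Big(\frac k{\sqrt K}\Big)\sqrt u+O\Big(\frac k{\sqrt M}\Big)\sum_{d\in\mathbb Z}2^{-|d|/30}=O\Big(\frac k{\sqrt M}\Big).\qedhere
\]
\end{proof}

\subsection{Quadratic lists}\label{sec:lists}

The second ingredient adapts the permutations with short common subsequences constructed by Bukh and Zhou \cite{BZ}, who built on work of Beame, Blais, and Huynh-Ngoc \cite{BBH}. We add rounding and random tie-breaking, so that even two lists with the same label are far apart.

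Let $q$ be a large integer and $p$ a prime with $q^4\le p\le2q^4$. Identify $\F_p$ with $\{0,\dots,p-1\}$. Let $\mathcal Q$ be the set of the $qp^2$ quadratic polynomials over $\F_p$ with leading coefficient in $[q]$, and write $\dot Q$ for the derivative of $Q$. A \emph{random list with label $(\tau,\zeta)\in\F_p^2$} consists of the $pq$ polynomials $Q\in\mathcal Q$ with $Q(\tau)=\zeta$, sorted by $\lfloor\dot Q(\tau)/q\rfloor$, with ties broken uniformly at random.

\begin{lemma}\label{lists}
Let $\Lambda$ be the length of a longest common subsequence of two independent random lists whose labels are independent and uniform. For large $q$,
\[
\sum_{j\ge1}\sqrt{\Pr(\Lambda\ge j)}\le10.
\]
\end{lemma}

\begin{proof}
Let the labels be $(\tau,\zeta)$ and $(\tau',\zeta')$. Suppose first that $\tau\ne\tau'$, and put $\mu=(\zeta-\zeta')/(\tau-\tau')$. For each $\alpha\in[q]$ the lists share exactly one polynomial $Q$ with leading coefficient $\alpha$, so $\Lambda\le q$. This polynomial satisfies
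\begin{equation}\label{slopes}
\dot Q(\tau)=\mu+\alpha(\tau-\tau'),\qquad \dot Q(\tau')=\mu-\alpha(\tau-\tau').
\end{equation}
For all but at most $2q^2$ non-zero values of $\tau-\tau'$, none of the residues $j(\tau-\tau')$, $1\le j<q$, has a representative in $(-q,q)$. Then the common polynomials appear in the strictly increasing order of $\dot Q(\tau)$ in the first list, and of $\dot Q(\tau')$ in the second. The integer $\dot Q(\tau)+\dot Q(\tau')$ increases along a common subsequence, but by \eqref{slopes} it takes at most two values. So $\Lambda\le2$.

If $\tau=\tau'$ and $\zeta\ne\zeta'$, then $\Lambda=0$. If the labels are equal, then both lists consist of the same $\lceil p/q\rceil$ segments of at most $q^2$ polynomials, each ordered at random. By \eqref{lis}, $\Lambda\le3q\lceil p/q\rceil\le6p$, except with probability at most $p(e/3)^{6q}$.

Thus $\Pr(\Lambda\ge j)$ is at most $2q^2/p+p^{-2}\le3/q^2$ for $j\ge3$, at most $p^{-2}$ for $j>q$, at most $p(e/3)^{6q}$ for $j>6p$, and zero for $j>pq$. The sum is at most $2+\sqrt3+6+o(1)$.
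\end{proof}

\subsection{The construction}

Given a large $n_0$, put $M=\lfloor(\log\log n_0)/50\rfloor$, define $u,K,L,N$ as in Subsection~\ref{sec:words}, and take $q=N^2$ in Subsection~\ref{sec:lists}. Since $u\le(\log n_0)^{0.42}$ and $L=O(M^2u)=o(\log n_0)$, all of $u,K,N,q,p$ are $n_0^{o(1)}$.

Let $a$ be the least multiple of $p$ with $a\ge Mn_0^{1/3}$, and let $w=aN$. Let $k$ be the least multiple of $qp^2$ with $kw\ge n_0$, and let $n=kw$. Then
\[
n_0\le n=(1+o(1))n_0,\qquad w=n^{1/3+o(1)},\qquad k=n^{2/3+o(1)}.
\]
Split the positions $1,\dots,n$ into $k$ consecutive \emph{columns} of size $w$. Split each column into $N$ consecutive \emph{slots} of size $a$, indexed in order by $\{0,1\}^L$. Fix types $i_1,\dots,i_k$ as in Lemma~\ref{types}, and assign the points in slot $X$ of column $j$ to the \emph{strip} $W_{i_j}(X)$. Each column then has $w/u$ points in each of the $u$ strips. We order the points vertically by the following independent random choices.

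\begin{itemize}
\item[(a)] Give the columns \emph{names} by a uniformly random bijection with $[k/(qp^2)]\times\mathcal Q$. The two parts of a name are the \emph{class} and the \emph{polynomial} of the column.
\item[(b)] For every class, strip, and label, create $w/(up)$ \emph{blocks}. Give each block its own random list with that label.
\item[(c)] The polynomial of a column appears in the lists of exactly $w/u$ blocks of its class in each strip. Distribute the points of the column in this strip among these blocks by a uniformly random bijection.
\item[(d)] Order the blocks of each strip uniformly at random.
\end{itemize}

Now list the strips in increasing order, the blocks of each strip as in (d), and the points of each block according to its list. The $y$-coordinate of a point is its rank in this listing. This defines a permutation $\pi$ of $[n]$. Each block consists of $pq$ points with consecutive $y$-coordinates, taken from distinct columns of one class.

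\begin{proof}[Proof of Theorem \ref{upper}]
By monotonicity and Lemma~\ref{transfer}, it suffices to show that, with positive probability, all twins in $\pi$ have size $O(n^{2/3}M^{-1/3})$. Let $\mathcal T$ be twins in $\pi$, viewed as a set of links. Each estimate below holds for all $\mathcal T$ simultaneously. Call a link \emph{inner} if both its ends are in one block, and \emph{outer} otherwise.

\textbf{Step 1: cherries.} A \emph{cherry} is a pair of outer links meeting exactly three blocks. There are three kinds of cherries, according to whether the common block contains two tails, two heads, or one of each.

Consider $m=\lceil n^{0.61}\rceil$ block-disjoint cherries of one kind in $\mathcal T$. Since their links agree in $x$, they are determined by the set of tails and the set of heads. Given (a)--(c), this leaves at most $\binom n{3m}\binom{3mpq}{2m}^2$ possibilities. Agreement in $y$ requires each of the two sequences of end blocks to be ordered like the sequence of common blocks. By \eqref{basic}, such cherries exist with probability at most
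\[
\binom n{3m}\binom{3mpq}{2m}^2\Big(\frac{u^m}{m!}\Big)^2\le\Big(\frac{n^{3+o(1)}}{m^5}\Big)^m=o(1).
\]
So a.a.s.\ a maximal family of block-disjoint cherries in $\mathcal T$ meets at most $9m$ blocks. Delete the at most $9mpq\le n^{0.62}$ links meeting these blocks. From now on, two outer links of $\mathcal T$ either meet four different blocks or join the same two blocks. In the latter case their tails are in the same block, since they agree in $y$.

\textbf{Step 2: links within a column.} These links are outer. Those joining two given blocks form a common subsequence of the two lists. Let $Z_j$ be the number of ordered pairs of distinct blocks of the same class whose lists have a common subsequence of length $j$. By \eqref{lis}, a.a.s., for every $j\le pq$, at most $3\sqrt{uZ_j}+\sqrt n$ pairs of blocks are joined by $j$ or more of these links.

Each class has $pw$ blocks, with all labels equally frequent. Hence
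\[
\E Z_j\le\frac k{qp^2}(pw)^2\Pr(\Lambda\ge j)=\frac{nw}q\Pr(\Lambda\ge j).
\]
By Lemma~\ref{lists} and the inequalities of Jensen and Markov, $\sum_j\sqrt{Z_j}\le20\sqrt{nw/q}$ with probability at least $1/2$. In that case the number of links within columns is at most
\[
60\sqrt{unw/q}+pq\sqrt n=O\big(n^{2/3}\sqrt{K/N}\big)=O\big(n^{2/3}M^{-1/2}\big),
\]
because $N\ge2^K$ and $K\ge M$. Delete these links too.

\textbf{Step 3: exceptional links.} A \emph{couple} is a pair of links which join the same two blocks, these blocks being of different classes. A couple meets four different columns. Call a remaining link \emph{exceptional} if its two columns are of the same class or if it belongs to a couple. In particular, inner links are exceptional.

We first confine the exceptional links to few columns. The choice (a) orders the names uniformly at random, and at most $Z=kqp^2$ ordered pairs of names lie within a class. By \eqref{lis}, a.a.s.\ $\mathcal T$ has at most $3\sqrt Z$ column-disjoint links within classes. The probability that some twins contain $m=\lceil2Z^{2/3}\rceil$ column-disjoint couples is at most
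\[
\binom{Z^2}m\frac1{(2m)!}\le\Big(\frac{e^3Z^2}{4m^3}\Big)^m=o(1).
\]
Take maximal column-disjoint families of both sorts, and let $\mathcal S$ consist of all columns in the classes they meet. Then every exceptional link has an end in a column of $\mathcal S$, and a.a.s.\ $|\mathcal S|\le n^{4/9+o(1)}\le n^{0.445}$.

By (c), two distinct columns order their common blocks in a given strip, from left to right, uniformly and independently. By \eqref{lis} and a union bound, a.a.s.\ every ordered pair of columns carries at most $3\sqrt w$ inner links of $\mathcal T$ in each strip. So there are at most $|\mathcal S|\cdot qp^2\cdot3u\sqrt w\le n^{0.62}$ inner links.

Among the outer exceptional links, keep one for each pair of blocks that they join. This loses a factor of at most $pq$, and the kept links are block-disjoint. At least half of them have tails in $\mathcal S$, or at least half have heads in $\mathcal S$. Let $m=\lceil n^{0.6}\rceil$ and $b=\lfloor n^{0.445}\rfloor$. By \eqref{basic}, the probability that some twins consist of $m$ block-disjoint outer links, with all tails or all heads within some $b$ columns, is at most
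\[
2k^b\binom{bw}m\binom nm\frac{u^m}{m!}\le2k^b\Big(\frac{n^{1.78}}{m^3}\Big)^m=o(1).
\]
Hence a.a.s.\ there are at most $2n^{0.62}$ exceptional links in all. Delete them.

\textbf{Step 4: the remaining links.} Each remaining link joins two different columns, and no two of their ends share a block. Fix the choices (a)--(c). A \emph{candidate} is a set of $\ell$ links with these two properties which pairwise agree in $x$, and whose pairs of strips (of tail and head) form a chain. Here $\ell=\lceil An^{2/3}M^{-1/3}\rceil$ for a large absolute constant $A$, so $\ell\ge n/a$. We show that a.a.s.\ no candidate has all its links agreeing in $y$.

The \emph{profile} of a candidate records the numbers of tails and of heads in each of the $n/a$ slots. There are at most $(2^{\ell+n/a})^2\le16^\ell$ profiles. For a uniformly random link of a candidate, let $C,X,Y$ be the column, the slot index, and the strip of its tail, and let $C',X',Y'$ be those of its head. Tails are matched to heads from left to right, so the profile determines the joint distribution of these variables. The inequality $\binom aj\le(ea/j)^j$ shows that the number of candidates with a given profile is at most
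\[
(ea/\ell)^{2\ell}\,2^{\ell(H(C,X)+H(C',X'))}.
\]
Let $\ell_{ss'}$ count the links from strip $s$ to strip $s'$, and let $\ell_s$ and $\ell'_{s'}$ be the marginal sums. By (d), the vertical orders of the tails and of the heads are independent, and uniform within strips. The links therefore agree in $y$ with probability
\[
\frac{\prod_{s,s'}\ell_{ss'}!}{\prod_s\ell_s!\prod_{s'}\ell'_{s'}!}\le(e^2/\ell)^\ell\,2^{\ell I(Y;Y')},
\]
where $I$ denotes mutual information and we used $(j/e)^j\le j!\le j^j$.

It remains to bound $\Phi=H(C,X)+H(C',X')+I(Y;Y')$. Put $G=(C,C')$. Its support $\Gamma$ is a chain disjoint from the diagonal. We have $H(C,X)\le H(G)+H(X\mid G)$, and similarly for the head. Also
\[
I(Y;Y')\le\log u-\tfrac12\big(H(Y\mid Y',G)+H(Y'\mid Y,G)\big).
\]
Lemma~\ref{entropy} applies conditionally on each value of $G$. Together with Jensen's inequality it gives
\[
\Phi\le2L+2H(G)+\E\,\psi(i_C,i_{C'})\le2L+2\log\sum_{(j,j')\in\Gamma}2^{\psi(i_j,i_{j'})/2}.
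\]
By Lemma~\ref{types}, $a^22^\Phi=O(a^2N^2k^2/M)=O(n^2/M)$ for every profile. So the expected number of candidates agreeing in $y$ is at most
\[
\left(\frac{16e^4\cdot O(n^2/M)}{\ell^3}\right)^\ell=o(1),
\]
provided that $A$ is large enough.

With probability at least $1/2-o(1)$ all four steps succeed, and then all twins in $\pi$ have size at most $\ell+O(n^{2/3}M^{-1/2})+3n^{0.62}=O(n^{2/3}M^{-1/3})$.
\end{proof}

\section{Final remarks}\label{sec:final}

Theorem~\ref{upper} rules out the order $n^{2/3}$, but not the exponent $2/3$. The saving is small because the length $N$ of our words is doubly exponential in $M$.

\begin{problem}
Is $t_2^{\match}(n)=n^{2/3-o(1)}$?
\end{problem}

Lemma~\ref{entropy} compares only two words, and we have not proved an analog of Theorem~\ref{upper} for multiple twins.

\begin{problem}
Is $t_r^{\match}(n)=o(n^{r/(2r-1)})$ for every $r\ge3$?
\end{problem}

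We end with a consequence of the idea behind Lemma~\ref{lists}.

\begin{remark}
Bukh and Zhou \cite{BZ} conjectured that two permutations of $k$ letters, drawn independently from any one distribution, have a longest common subsequence of expected length at least $\sqrt k$. Houdr\'e and Xu \cite{HX} proved the lower bound $k^{1/3}$. The conjecture is false, and the exponent $1/3$ is optimal.

Indeed, take as letters the $k=p^3$ polynomials of degree at most two over $\F_p$, for a large prime $p$. Choose $\tau$ uniformly, group the letters by $Q(\tau)$, and order the $p$ groups at random. Sort each group by $\dot Q(\tau)$, breaking ties at random. If two such permutations have $\tau\ne\tau'$, then a common subsequence meets fewer than $2p$ pairs of groups, and by \eqref{slopes} it has at most two letters in each pair. If $\tau=\tau'$, which has probability $1/p$, then by \eqref{lis} its length is at most $3\sqrt p\cdot p\cdot3\sqrt p$, except with probability at most $(p^2+1)(e/3)^{6\sqrt p}$. The expected length is therefore at most $13k^{1/3}+o(1)$.
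\end{remark}

\end{document}
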